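# An elementary proof of the reaction–diffusion approximation of nonlocal interactions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii and Tanaka proved that the equation $\partial_tu=D\Delta u+f(u,K*u)$, with any radial kernel $K\in L^1(\mathbb R^n)$, can be approximated by a reaction–diffusion system. Their proof uses Wiener's Tauberian theorem, the Mellin transform of a Bessel function, and classical parabolic regularity. We prove the full theorem from the Weierstrass approximation theorem, the contraction principle, and one inequality for the heat kernel. The proof also shows that the diffusion parameters can always be taken to be $1,\frac12,\frac13,\dots$, whatever the kernel and the dimension.

## 1. The theorem

Let $n\ge1$, let $D,T>0$, and let $K\in L^1(\mathbb R^n)$ be radial. Let $f:\mathbb R^2\to\mathbb R$ satisfy, for some $L>0$,

$$f(0,0)=0,\qquad |f(u,v)-f(u',v')|\le L\,(|u-u'|+|v-v'|).$$

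On $[0,T]\times\mathbb R^n$ we compare the nonlocal problem

$$\partial_tu=D\Delta u+f(u,K*u),\qquad u(0)=u_0, \tag{NP}$$

with the local system

$$\begin{aligned}
\partial_tu^\delta&=D\Delta u^\delta+f\Big(u^\delta,\sum_{j=1}^N\alpha_jv_j^\delta\Big),& u^\delta(0)&=u_0,\\
\delta\,\partial_tv_j^\delta&=d_j\Delta v_j^\delta-v_j^\delta+u^\delta,& v_j^\delta(0)&=k_j*u_0\quad(1\le j\le N).
\end{aligned}\tag{RD}$$

Here $k_j$ is the Green function of $1-d_j\Delta$. As in [1], solutions are defined by Duhamel's formula. Their existence and uniqueness are proved in Section 4. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^n)$.

**Theorem.** *Put $d_j=1/j$. For every $\varepsilon>0$ there are $N\in\mathbb N$ and $\alpha_1,\dots,\alpha_N\in\mathbb R$, depending only on $K,n,\varepsilon$, with the following property. For all $\delta>0$, all $1\le p\le\infty$, and all bounded continuous $u_0\in L^p(\mathbb R^n)$,*

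$$\begin{aligned}
\sup_{0\le t\le T}\|u^\delta(t)-u(t)\|_p&\le(C_1\delta+C_3\varepsilon)\|u_0\|_p,\\
\sup_{0\le t\le T}\|v_j^\delta(t)-k_j*u(t)\|_p&\le(C_1\delta+C_3\varepsilon)\|u_0\|_p\qquad(1\le j\le N).
\end{aligned}$$

*The constant $C_1$ depends only on $L,D,T$ and $(\alpha_j)_{j\le N}$. The constant $C_3$ depends only on $L,T$ and $\|K\|_1$. Both inequalities are strict unless $u_0=0$.*

### Previous results

The system (RD) is due to Ninomiya, Tanaka and Yamamoto [3, 4], who treated one space dimension.

The theorem in every dimension, with unspecified $d_j$ depending on $K$ and $\varepsilon$, is the main result of Ishii and Tanaka [1, Theorem 6]. We keep their names for the constants. Theirs is the only earlier proof I know of. Its central step [1, Theorem 4] is that the Green functions span a dense subspace of the radial functions in $L^1$. For $n\le3$, under continuity and exponential decay assumptions, they also give explicit coefficients and rates with $d_j=j^{-2}$.

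In [2] the same authors prove density in the radial Sobolev spaces $H^m$ for any sequence of distinct $d_j>0$ with a positive accumulation point. They note there that this argument does not directly give $L^1$ approximation.

### What is new

Both halves of the proof in [1] are replaced.

1. **The kernel.** In [1], dilations are turned into translations, the Mellin transform of a Bessel function is evaluated and seen to have no zeros, and Wiener's theorem [5] is applied. Here one scalar inequality, which is the Weierstrass theorem after a change of variable, is integrated in two ways. No Fourier analysis, complex analysis or duality is used. The argument also gives the fixed choice $d_j=1/j$.

2. **The dynamics.** In [1], both problems are compared with a third nonlocal problem, whose solution is differentiated in time. The regularity needed for this is obtained from Hölder and Schauder estimates. Here $v_j^\delta$ is written as a time-delayed version of $k_j*u^\delta$, and $u^\delta$ is compared with $u$ directly. No solution is differentiated.

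The tools are classical. Formula (2) below is the usual representation of the Bessel kernel [6, Ch. V, §3]. The substitution $\lambda=e^{-s}$ in the Weierstrass theorem goes back to Lerch [7], and [1] uses it with $s=|x|$ when $n\le3$. The density of Gaussians among radial functions is well known, and we include its proof. Trading a relaxation equation for a delay is familiar from the "linear chain trick" [8]. The weighted norm in Lemma 2 is Bielecki's [9].

No result of [1] or [2] is used. We do not reprove the separate results of [1] on classical regularity and on rates in $N$, which are not part of the theorem.

## 2. The heat kernel

Let $H_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$ for $s>0$, and let $H_0*$ be the identity. Recall that $\int H_s=1$, $\int|x|^2H_s=2ns$ and $H_s*H_\sigma=H_{s+\sigma}$. Since $\partial_sH_s=\big(\frac{|x|^2}{4s^2}-\frac n{2s}\big)H_s$, we have $\|\partial_sH_s\|_1\le n/s$. Hence

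$$\|H_{\sigma+h}-H_\sigma\|_1\le \frac{nh}{\sigma}\qquad(\sigma>0,\ h\ge0). \tag{1}$$

The Green function of $1-d_j\Delta$ is

$$k_j=\int_0^\infty e^{-s}H_{d_js}\,ds. \tag{2}$$

In particular $k_j\ge0$ and $\|k_j\|_1=1$.

This is the same function as in [1]. Indeed, for $d_j=1$ the substitution $s=\frac12|x|e^\theta$ turns (2) into

$$(2\pi)^{-n/2}|x|^{1-n/2}\int_0^\infty e^{-|x|\cosh\theta}\cosh\big((\tfrac n2-1)\theta\big)\,d\theta,$$

which is the definition given there. Other values of $d_j$ follow by scaling. We use only (2).

## 3. Approximating the kernel

**Lemma 1.** *Let $d_j=1/j$, and let $V$ be the closed linear span of $k_1,k_2,\dots$ in $L^1(\mathbb R^n)$. Then $V$ contains every radial integrable function.*

*Proof.* Let $\varphi\in C_c(0,\infty)$ and $\eta>0$. The function $\varphi(-\log\lambda)/\lambda$, extended by zero at the endpoints, is continuous on $[0,1]$. By the Weierstrass theorem it is uniformly within $\eta$ of a polynomial $\sum_{j=1}^mc_j\lambda^{j-1}$. Putting $\lambda=e^{-s}$ gives

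$$\Big|\varphi(s)-\sum_{j=1}^mc_je^{-js}\Big|\le\eta\,e^{-s}\qquad(s>0). \tag{3}$$

*Step 1: every heat kernel lies in $V$.* By (2), $\int_0^\infty e^{-js}H_s\,ds=k_j/j$. Multiply (3) by $H_s(x)$ and integrate in $s$ and $x$ to get

$$\Big\|\int_0^\infty\varphi(s)H_s\,ds-\sum_{j=1}^m\frac{c_j}{j}\,k_j\Big\|_1\le\eta.$$

Thus $\int\varphi(s)H_s\,ds\in V$. Given $\sigma,h>0$, choose $\varphi\ge0$ with integral $1$ and support in $[\sigma,\sigma+h]$. By (1), this element of $V$ is within $nh/\sigma$ of $H_\sigma$. Letting $h\to0$ gives $H_\sigma\in V$.

*Step 2: heat kernels span a dense subspace of the radial functions.* Put $s=|x|^2$ in (3) and integrate in $x$ to get

$$\Big\|\varphi(|x|^2)-\sum_{j=1}^mc_je^{-j|x|^2}\Big\|_1\le\pi^{n/2}\eta.$$

Each $e^{-j|x|^2}$ is a multiple of $H_{1/(4j)}$. So $\varphi(|x|^2)$ lies in the closed span of the heat kernels, and hence in $V$. By polar coordinates, the functions $\varphi(|x|^2)$ are dense among radial integrable functions, because $C_c(0,\infty)$ is dense in $L^1\big((0,\infty),s^{n/2-1}ds\big)$. ∎

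## 4. The two problems as one scalar equation

Fix $p$ and $u_0$. Let $X$ be the space of bounded continuous functions $w$ on $[0,T]\times\mathbb R^n$ for which

$$\|w\|:=\sup_{0\le t\le T}\|w(t)\|_p<\infty.$$

It is complete under the norm $\|w\|+\sup|w|$. For $g\in X$, the (mild) solution of $\partial_tw=D\Delta w+g$, $w(0)=u_0$, is by definition

$$w(t)=H_{Dt}*u_0+\int_0^tH_{D(t-s)}*g(s)\,ds. \tag{4}$$

Likewise, the equation for $v_j^\delta$ means

$$v_j^\delta(t)=e^{-t/\delta}H_{d_jt/\delta}*k_j*u_0+\int_0^{t/\delta}e^{-s}H_{d_js}*u^\delta(t-\delta s)\,ds,$$

where the integration variable in Duhamel's formula has been written as $t-\delta s$. By (2), the first term equals $\int_{t/\delta}^\infty e^{-s}H_{d_js}*u_0\,ds$. The two terms therefore combine into

$$v_j^\delta=M_ju^\delta,\qquad (M_jw)(t):=\int_0^\infty e^{-s}H_{d_js}*w\big((t-\delta s)_+\big)\,ds, \tag{5}$$

where $\tau_+=\max(\tau,0)$. Without the delay $\delta s$, the integral would be $k_j*w(t)$.

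Formula (4), the operators $M_j$, and convolution with an $L^1$ function all map $X$ into $X$. The bounds follow from the inequalities of Young and Minkowski. Continuity follows from dominated convergence, after writing $(H_s*\psi)(x)=\int H_1(y)\psi(x-\sqrt s\,y)\,dy$.

Call a linear map $A:X\to X$ *causal with bound $b$* if

$$\|(Aw)(t)\|_q\le b\sup_{0\le s\le t}\|w(s)\|_q\qquad(0\le t\le T,\ q\in\{p,\infty\}).$$

Both problems now have the form $\partial_tw=D\Delta w+f(w,Aw)$ with $A$ causal:

- for (NP), $Aw=K*w$, with bound $\|K\|_1$;
- for (RD), $A=\sum_j\alpha_jM_j$, with bound $\sum_j|\alpha_j|$ for every $\delta$.

Put $E_b=2e^{2L(1+b)T}$, which increases with $b$.

**Lemma 2.** *Let $A$ be causal with bound $b$. For each $r\in X$, the problem*

$$\partial_tw=D\Delta w+f(w,Aw+r),\qquad w(0)=u_0,$$

*has a unique solution $w[r]\in X$. Moreover,*

$$\|w[0]\|\le E_b\|u_0\|_p,\qquad \|w[r]-w[r']\|\le E_b\|r-r'\|.$$

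*Proof.* Let $\rho=2L(1+b)$, and set $|w|_q=\sup_te^{-\rho t}\|w(t)\|_q$ for $q\in\{p,\infty\}$. Causality gives $|Aw|_q\le b|w|_q$. Let $\Phi_rw\in X$ be the right side of (4) with $g=f(w,Aw+r)$. Since $\int_0^te^{-\rho(t-s)}ds\le1/\rho$,

$$|\Phi_rw-\Phi_{r'}w'|_q\le\frac L\rho\Big((1+b)|w-w'|_q+|r-r'|_q\Big)\le\frac12|w-w'|_q+\frac12|r-r'|_q. \tag{6}$$

So $\Phi_r$ is a contraction for the complete norm $|\cdot|_p+|\cdot|_\infty$, and it has a unique fixed point $w[r]$.

Applied to two fixed points, (6) gives $|w[r]-w[r']|_p\le|r-r'|_p$. Applied with $w=w[0]$ and $w'=r=r'=0$, it gives $|w[0]|_p\le2|\Phi_00|_p\le2\|u_0\|_p$. Finally, $|w|_p\le\|w\|\le e^{\rho T}|w|_p$. ∎

In particular, (NP) and (RD) have unique solutions with components in $X$. The space $X$ contains the class $C([0,T];BC\cap L^p)$ used in [1], so the solutions considered there coincide with ours.

The next lemma shows that the delay in (5) costs $O(\delta)$.

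**Lemma 3.** *If $g\in X$ and $w$ is given by (4), then*

$$\|M_jw-k_j*w\|\le\delta\Big(\frac{nD}{d_j}\|w\|+\|g\|\Big).$$

*Proof.* For $0\le h\le t$, formula (4) and the semigroup property give

$$w(t)=H_{Dh}*w(t-h)+\int_{t-h}^tH_{D(t-\tau)}*g(\tau)\,d\tau.$$

Subtract $w(t-h)$, convolve with $H_\sigma$, and use (1):

$$\big\|H_\sigma*\big(w(t)-w(t-h)\big)\big\|_p\le\frac{nDh}{\sigma}\|w\|+h\|g\|.$$

Take $\sigma=d_js$ and $h=\min(t,\delta s)$, so that $t-h=(t-\delta s)_+$. Since $h\le\delta s$, the right side is at most $\delta\big(\frac{nD}{d_j}\|w\|+s\|g\|\big)$. Integrate against $e^{-s}ds$ over $(0,\infty)$ and use (2) and (5). ∎

## 5. Proof of the theorem

By Lemma 1, choose $K_N=\sum_{j=1}^N\alpha_jk_j$ with

$$\eta:=\|K-K_N\|_1<\min(\varepsilon,1).$$

By adding zero coefficients we may assume $N\ge n$, so that $n/d_j\le N^2$. This only serves to keep $n$ out of the formula for $C_1$. Put

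$$a=\sum_{j=1}^N|\alpha_j|,\qquad \kappa=\|K\|_1+1,\qquad B=\big(N^2D+L(1+a)\big)E_a.$$

Lemma 2 gives $\|u\|\le E_\kappa\|u_0\|_p$ and $\|u^\delta\|\le E_a\|u_0\|_p$. The source term $g=f(u^\delta,\sum_j\alpha_jM_ju^\delta)$ satisfies $\|g\|\le L(1+a)\|u^\delta\|$. By Lemma 3, the functions $z_j=v_j^\delta-k_j*u^\delta$ therefore satisfy

$$\|z_j\|\le B\delta\|u_0\|_p. \tag{7}$$

Now write the two interaction terms as

$$K*u=K_N*u+r,\qquad \sum_j\alpha_jv_j^\delta=K_N*u^\delta+r',$$

where $r=(K-K_N)*u$ and $r'=\sum_j\alpha_jz_j$. Then $u=w[r]$ and $u^\delta=w[r']$ for the same operator $Aw=K_N*w$. Its bound $b=\|K_N\|_1$ satisfies both $b\le\kappa$ and $b\le a$. Lemma 2 and (7) give

$$\|u^\delta-u\|\le E_\kappa\|r\|+E_a\|r'\|\le\big(E_\kappa^2\,\eta+aE_aB\,\delta\big)\|u_0\|_p.$$

Since $\|k_j\|_1=1$, we also have

$$\|v_j^\delta-k_j*u\|\le\|z_j\|+\|u^\delta-u\|.$$

Both estimates of the theorem follow, with

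$$C_1=(1+aE_a)B,\qquad C_3=E_\kappa^2.$$

These constants have the stated dependence. In particular, neither depends on $\delta$, $p$ or $u_0$, and $C_3$ does not depend on $\varepsilon$, $N$ or the $\alpha_j$. The inequalities are strict when $u_0\ne0$, because $\eta<\varepsilon$. ∎

## 6. A by-product

For equations with nonlocal drift, [1, §6] points out that approximation in $W^{1,1}$ is needed. Estimates in that norm are obtained there for $n\le3$, under smoothness and decay assumptions. The proof of Lemma 1 gives density in general.

**Corollary.** *In every dimension, each radial $K\in W^{1,1}(\mathbb R^n)$ is a $W^{1,1}$-limit of linear combinations of the $k_j$ with $d_j=1/j$.*

*Proof.* The map $s\mapsto H_s$ is continuous from $(0,\infty)$ to $W^{1,1}$. Its norm has the form $1+c_ns^{-1/2}$, which is integrable against $e^{-s}ds$. So $k_j\in W^{1,1}$, and Step 1 of Lemma 1, carried out in this norm, puts every $H_\sigma$ in the $W^{1,1}$-closed span $V'$ of the $k_j$.

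By Step 2, $K$ is an $L^1$-limit of linear combinations $G_m$ of heat kernels. For fixed $\sigma>0$, the functions $H_\sigma*G_m$ are again such combinations, and they converge to $H_\sigma*K$ in $W^{1,1}$. Hence $H_\sigma*K\in V'$. Finally, $H_\sigma*K\to K$ in $W^{1,1}$ as $\sigma\to0$. ∎

## References

1. H. Ishii and Y. Tanaka, *Reaction, diffusion and nonlocal interactions in high-dimensional space*, arXiv:2504.15180.
2. H. Ishii and Y. Tanaka, *On the approximation of spatial convolutions by PDE systems*, arXiv:2412.19539.
3. H. Ninomiya, Y. Tanaka and H. Yamamoto, *Reaction, diffusion and non-local interaction*, J. Math. Biol. 75 (2017), 1203–1233.
4. H. Ninomiya, Y. Tanaka and H. Yamamoto, *Reaction–diffusion approximation of nonlocal interactions using Jacobi polynomials*, Japan J. Indust. Appl. Math. 35 (2018), 613–651.
5. N. Wiener, *Tauberian theorems*, Ann. of Math. 33 (1932), 1–100.
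6. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
7. M. Lerch, *Sur un point de la théorie des fonctions génératrices d'Abel*, Acta Math. 27 (1903), 339–351.
8. N. MacDonald, *Time Lags in Biological Models*, Lecture Notes in Biomathematics 27, Springer, 1978.
9. A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261–264.
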